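\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\col}[1]{\langle #1\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\TT}{\mathcal T}

\title{A short proof of global regularity and long-time dynamics
for the 3-D viscous primitive equations of the moist atmosphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorems of Guo and Huang on the
viscous primitive equations of the large-scale moist atmosphere: strong
solutions exist for all time, are unique, enter a fixed ball of $H^1$, and
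approach a universal attractor. Velocity, temperature and humidity are treated
as a single unknown. The dissipation of one quartic functional of this unknown
controls the pressure and all nonlinear terms not containing the vertical
velocity. As a result, three estimates lead from the energy inequality to the
$H^1$ bound, in place of nine.
\end{abstract}

\section{Introduction}

Models of weather and climate describe the large-scale motion of the air by the
primitive equations, in which the hydrostatic law replaces the vertical momentum
equation. Their mathematical theory goes back to Lions, Temam and Wang
\cite{LTW}, who constructed global weak solutions. Local strong solutions were
obtained by Guill\'en-Gonz\'alez, Masmoudi and Rodr\'{\i}guez-Bellido \cite{GMR}.

For the equations without moisture, global strong solutions are due to Cao and
Titi \cite{CT2} and to Kobelkov \cite{Ko}; see \cite{KZ,HK} for other boundary
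conditions and \cite{Ju} for the global attractor. All these proofs exploit the
fact that the unknown part of the pressure depends on two variables only. For
the velocity equation alone, the shortest argument we know is the one in Li and
Titi \cite[Section 3]{LT}; see also \cite{CLT,Ka}. After the energy, it estimates
the velocity in $L^4$, then its vertical derivative, then its gradient.

The moist system is more strongly coupled. Its hydrostatic law contains the
product of the humidity $q$ and the temperature $T$, and its temperature equation
contains the product of $q$ and the vertical velocity. Guo and Huang \cite{GH}
proved that it is globally well posed and has a weak universal attractor. Zhou
and Guo \cite{ZG} obtained a global attractor in the $H^1$ topology, and You and
Li \cite{YL} obtained global and exponential attractors over planar domains.
Related models with phase changes are treated in \cite{CZ,HKLT}. The proofs in
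\cite{GH,YL} split the velocity into its vertical mean and a fluctuation, and
then estimate the unknowns one after another. Between the energy inequality and
the $H^1$ bound they need nine and seven estimates respectively, including
estimates of nonlinear boundary terms.

In this paper we reprove all four main results of \cite{GH}, stated below as
Theorems \ref{t1} and \ref{t2}, Proposition \ref{p3} and Theorem \ref{t4}. The
contribution is the proof. It shows that the full moist system needs no more
estimates than the velocity equation alone. We use no splitting of the velocity,
no differentiated equation, no estimate of a nonlinear boundary term and no
uniform Gronwall lemma. Local existence, which is quoted in \cite{GH}, is proved
here as well.

The key is the choice of functional. Write $U=(u_1,u_2,u_3)=(v,T,q)$. Separate
$L^4$ estimates dissipate only $|u_i|^2|\nabla u_i|^2$, whereas the equations
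contain mixed products such as $v\cdot\nabla T$ and $T\nabla q$. The functional
$\int|U|^4$ does produce the mixed terms, but its dissipation has no sign when
the diffusivities are far apart. For large $K$ the sum
\[
\int_\Omega\Big(|U|^4+K\big(|v|^4+T^4+q^4\big)\Big)
\]
has neither defect: it dissipates $|U|^2$ times the square of the whole gradient
of $U$. Consequently the pressure gradient, and every nonlinear term not
containing the vertical velocity, is square integrable in space and time. In the
two remaining estimates these terms are simply a given force.

Several ingredients are borrowed. The order of the three estimates and the
treatment of the surface pressure follow \cite{LT}, in the line of
\cite{Ko,CLT}. The use of the $L^4$ dissipation in the estimate of the vertical
derivative is found in \cite{HK,Ka}, and inequalities like \eqref{lady} in
\cite{CT1}. Polynomial energies with mixed terms, made coercive by large
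weights, are a known device for reaction--diffusion systems \cite{MT,FMTY}; we
have not seen it used for the primitive equations. A smoothing estimate for
differences of solutions is also used in \cite{YL}.

Section 2 presents the equations and Section 3 the results. Section 4 contains
the function spaces and five elementary lemmas. Existence, uniqueness and the
attractor are treated in Sections 5, 6 and 7.

\section{The primitive equations of the moist atmosphere}

Let $\Omega=S^2\times(0,1)$, with points $(x,\xi)$. The symbols $\nabla$, $\dv$
and $\triangle$ denote the covariant derivative, the divergence and the Laplacian
of the unit sphere. On tangent fields $\triangle$ is the Hodge Laplacian, so
$-\triangle=\nabla^*\nabla+1$, as in \cite{GH}. A bar denotes the integral over
$\xi\in(0,1)$.

The unknowns are the horizontal velocity $v$, the temperature $T$, the mixing
ratio $q$ of water vapor, and the surface geopotential $\Phi_s(x,t)$. Put
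\[
\gamma=\frac{bP}{p}(1+aq),\qquad W=\int_\xi^1\dv v\,d\xi',\qquad
\Phi=\Phi_s+\int_\xi^1\gamma T\,d\xi',
\]
where $p=(P-p_0)\xi+p_0$, $0<p_0<P$ and $a,b>0$. The system
\cite[(2.11)--(2.17)]{GH} is
\begin{align}
v_t+\nabla_vv+Wv_\xi+\frac f{R_0}k\times v+\nabla\Phi
 -\mu_1\triangle v-\nu_1v_{\xi\xi}&=0,\label{e1}\\
T_t+\nabla_vT+WT_\xi-\gamma W-\mu_2\triangle T-\nu_2T_{\xi\xi}&=Q_1,\\
q_t+\nabla_vq+Wq_\xi-\mu_3\triangle q-\nu_3q_{\xi\xi}&=Q_2,\\
\dv\bar v&=0.\label{e4}
\end{align}
Here $f=2\cos\theta$ is the Coriolis parameter, $R_0$ the Rossby number, $k$ the
vertical unit vector, and $Q_1,Q_2$ are given functions on $\Omega$. The inverse
Reynolds numbers $\mu_i,\nu_i$ are arbitrary positive constants. With
$U=(u_1,u_2,u_3)=(v,T,q)$ and $(\kappa_1,\kappa_2,\kappa_3)=(0,\alpha_s,\beta_s)$,
where $\alpha_s,\beta_s>0$, the boundary and initial conditions are
\begin{gather}
\partial_\xi u_i=0\ \text{ at }\xi=0,\qquad
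\partial_\xi u_i=-\kappa_iu_i\ \text{ at }\xi=1,\label{bc}\\
U|_{t=0}=U_0.\label{ic}
\end{gather}
We call \eqref{e1}--\eqref{ic} the problem (IBVP). Set $Q=(0,Q_1,Q_2)$ and
\begin{gather*}
A_hU=(-\mu_i\triangle u_i)_i,\qquad A_\xi U=(-\nu_i\partial_\xi^2u_i)_i,\qquad
A=A_h+A_\xi,\\
G(U)=\nabla_vU+\Big(\frac f{R_0}k\times v+\int_\xi^1\nabla(\gamma T)\,d\xi',0,0\Big),\\
N(U)=G(U)+WU_\xi-(0,\gamma W,0).
\end{gather*}
The three evolution equations then read
\begin{equation}\label{sys}
U_t+AU+N(U)+(\nabla\Phi_s,0,0)=Q.
\end{equation}

\section{Statements of the main results}

We write $|\cdot|_p$ for the norm of $L^p(\Omega)$. The space $V$ consists of the
triples $U\in H^1(\Omega)$ satisfying \eqref{e4}; its norm $\|\cdot\|$, given in
subsection 4.1, is equivalent to the $H^1$ norm. Strong solutions are defined in
subsection 5.1. Throughout the paper $Q_1,Q_2\in L^2(\Omega)$.

\begin{theorem}\label{t1}
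For every $U_0\in V$ and every $\TT>0$, {\rm(IBVP)} has a strong solution on
$[0,\TT]$.
\end{theorem}

\begin{theorem}\label{t2}
The strong solution is unique and depends continuously on $U_0$. More precisely,
given $r,\TT>0$ there is $L$ such that the difference $\delta$ of two strong
solutions with initial data of norm at most $r$ satisfies, for $0\le t\le\TT$,
\begin{equation}\label{lip}
\|\delta(t)\|^2\le L\|\delta(0)\|^2,\qquad
|\delta(t)|_2^2+t\|\delta(t)\|^2\le L|\delta(0)|_2^2.
\end{equation}
\end{theorem}

Thus $S(t)U_0=U(t)$ defines a semigroup of continuous maps of $V$.

\begin{proposition}\label{p3}
Every strong solution belongs to $L^\infty(0,\infty;V)$. There is $\rho>0$,
depending only on the coefficients and on a bound for $|Q|_2$, such that the ball
$B_\rho=\{U\in V:\|U\|\le\rho\}$ is absorbing: if $B\subset V$ is bounded, then
$S(t)B\subset B_\rho$ for all large $t$.
\end{proposition}

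\begin{theorem}\label{t4}
The set $\mathcal A=\bigcap_{s\ge0}\overline{\bigcup_{t\ge s}S(t)B_\rho}$ is the
same whether the closures are taken in the weak or in the norm topology of $V$.
It is nonempty and connected, and it has the following properties.

{\rm(i)} $\mathcal A$ is compact in $V$, hence bounded and weakly closed.

{\rm(ii)} $S(t)\mathcal A=\mathcal A$ for all $t\ge0$.

{\rm(iii)} $\mathcal A$ attracts every bounded subset of $V$, both in norm and in
any metric that induces the weak topology on $B_\rho$.
\end{theorem}

\begin{remark}
These statements contain Theorems 3.1, 3.2, 3.4 and Proposition 3.3 of \cite{GH},
where $Q_1,Q_2\in H^1(\Omega)$ and compactness and attraction are asserted in the
weak topology. The passage to the norm topology is known \cite{ZG,YL}; here it
follows at once from \eqref{lip}.
\end{remark}

\section{Preliminaries}

The letters $c,C$ denote positive constants depending only on the coefficients
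and on a bound for $|Q|_2$. Integrals without a domain are over $\Omega$. We
write $(\cdot,\cdot)$ for the $L^2(\Omega)$ inner product and $\|\cdot\|_j$ for
the $H^j(\Omega)$ norm.

\subsection{Function spaces}

Let
\[
H=\{U\in L^2:\dv\bar v=0\},\qquad V=H\cap H^1,\qquad
D(A)=\{U\in H\cap H^2:\eqref{bc}\text{ holds}\},
\]
and let $\Pi$ be the orthogonal projection of $L^2$ onto $H$. The complement
$H^\perp$ consists of the triples $(\nabla\phi,0,0)$ with $\phi\in H^1(S^2)$.
For $U\in D(A)$ and any triple $\hat U\in H^1$, Green's formula gives
$(AU,\hat U)=\fa(U,\hat U)$, where
\[
\fa(U,\hat U)=\sum_i\int\big(\mu_i\nabla u_i\cdot\nabla\hat u_i
+\nu_i\partial_\xi u_i\cdot\partial_\xi\hat u_i\big)
+\mu_1\int v\cdot\hat v+\sum_i\nu_i\kappa_i\int_{\xi=1}u_i\cdot\hat u_i .
\]
We put $\|U\|^2=\fa(U,U)$. This norm is equivalent to $\|U\|_1$, by the trace
theorem and the inequality $|u|_2^2\le2|u_\xi|_2^2+2\int_{\xi=1}|u|^2$. For
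$U\in V$ we read $(AU,U)$ as $\|U\|^2$, and $(A_\xi U,U)$ as the sum of the terms
of $\fa(U,U)$ that contain a factor $\nu_i$. Thus
$c|U_\xi|_2^2\le(A_\xi U,U)\le\|U\|^2$.

For a function or tensor field $g$ on $\Omega$ we use the norm on each vertical
column, and its $L^4$ norm over the sphere:
\[
\col g(x)=\Big(\int_0^1|g(x,\xi)|^2d\xi\Big)^{1/2},\qquad
[g]=\|\col g\|_{L^4(S^2)}.
\]
Note that $c|g|_2\le[g]\le|g|_4$ and $|W|\le C\col{\nabla v}$. Finally,
$\partial U$ stands for $(U,\nabla U,U_\xi)$.

\subsection{Some lemmas}

\begin{lemma}\label{lin}
{\rm(i)} The operators $A_h$ and $A_\xi$ map $D(A)$ into $H$, and on $D(A)$
\begin{equation}\label{ell}
(A_hU,A_\xi U)\ge c|\nabla U_\xi|_2^2,\qquad\|U\|_2\le C|AU|_2 .
\end{equation}
If $U\in V$, $g\in L^2$ and $\fa(U,\cdot)=(g,\cdot)$ on $V$, then $U\in D(A)$.

{\rm(ii)} For $U_0\in V$ and $g\in L^2(0,\tau;H)$, the problem $U_t+AU=g$,
$U(0)=U_0$ has exactly one solution in $L^2(0,\tau;D(A))\cap H^1(0,\tau;H)$. It
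belongs to $C([0,\tau];V)$ and satisfies
\begin{equation}\label{mr}
\|U(t)\|^2+\int_0^t|AU|_2^2\,ds\le\|U_0\|^2+\int_0^t|g|_2^2\,ds .
\end{equation}
For $B=I,A_\xi,A$, the function $(BU,U)$ is absolutely continuous, with
derivative $2(U_t,BU)$.
\end{lemma}

\begin{proof}
We separate variables. The spherical harmonics $y$ form an eigenbasis of
$\triangle$ for functions. The fields $\nabla y$ and $k\times\nabla y$, with $y$
nonconstant, form one for tangent fields. In the $i$-th component, multiply
these by the eigenfunctions of $-\partial_\xi^2$ under \eqref{bc}. This gives an
orthogonal basis of $L^2$. The elements $(\nabla y,0,0)$, independent of $\xi$,
span $H^\perp$. The others, normalized, form a basis $\{\psi_n\}\subset D(A)$ of
$H$ consisting of smooth eigenfunctions of both $A_h$ and $A_\xi$. Write
$A\psi_n=\lambda_n\psi_n$; then $\lambda_n=\|\psi_n\|^2\ge c$.

For a finite sum $U$ of the $\psi_n$, integration by parts gives
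\[
(A_hU,A_\xi U)=\sum_i\mu_i\nu_i\Big(|\nabla\partial_\xi u_i|_2^2
+\kappa_i\int_{\xi=1}|\nabla u_i|^2\Big)+\mu_1\nu_1|v_\xi|_2^2 .
\]
Hence $|AU|_2^2\ge|A_hU|_2^2+|A_\xi U|_2^2+c|\nabla U_\xi|_2^2$. Together with
the $H^2$ estimate for $\triangle$ on $S^2$, this proves \eqref{ell} for finite
sums.

For $U\in V$ we have $\fa(U,\psi_n)=\lambda_n(U,\psi_n)$, so $\{\psi_n\}$ is also
an orthogonal basis of $V$. If $\fa(U,\cdot)=(g,\cdot)$ on $V$, and in particular
if $U\in D(A)$, then $\sum\lambda_n^2(U,\psi_n)^2<\infty$. The expansion of $U$
therefore converges in $H^2$, and (i) follows.

For (ii), solve the ordinary differential equation for each coefficient. The
derivative formulas and \eqref{mr} hold for every finite set of modes. By
\eqref{mr} the partial sums converge in the stated spaces, and the integrated
formulas pass to the limit.
\end{proof}

The proof shows that smooth triples satisfying \eqref{e4} and \eqref{bc} are
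dense in $H$ and in $V$. These spaces are therefore the same as in \cite{GH}.

\begin{lemma}
If $g,\nabla g\in L^2(\Omega)$ and $U\in H^2(\Omega)$, then
\begin{equation}\label{lady}
[g]^2\le C|g|_2\big(|g|_2+|\nabla g|_2\big),\qquad
[\partial U]^2\le C\|U\|\,\|U\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply Ladyzhenskaya's inequality
$\|\phi\|_{L^4(S^2)}^2\le C\|\phi\|_{L^2(S^2)}\|\phi\|_{H^1(S^2)}$ to
$\phi=\col g$, noting that $|\nabla\col g|\le\col{\nabla g}$. Then take
$g=\partial U$.
\end{proof}

\begin{lemma}
If $U\in D(A)$, then $(N(U),U)=0$, and
\begin{equation}\label{tr}
\int(\nabla_v\phi+W\phi_\xi)=0\qquad\text{for all }\phi\in W^{1,3/2}(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
We have $v,W\in H^1\subset L^3$, $W_\xi=-\dv v$, and $W=0$ at $\xi=0,1$. This
gives \eqref{tr} for smooth $\phi$, and then by density. In $(N(U),U)$ the
transport terms vanish by \eqref{tr} with $\phi=|U|^2/2$, and the Coriolis term
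vanishes pointwise. The two other terms cancel, since
\[
\int\Big(v\cdot\int_\xi^1\nabla(\gamma T)\,d\xi'\Big)
=\int\Big(W_\xi\int_\xi^1\gamma T\,d\xi'\Big)=\int\gamma WT.\qedhere
\]
\end{proof}

\begin{lemma}
Let $U,\hat U\in V$ and $\delta=U-\hat U$, and suppose that
$\Lambda=1+[\partial U]+[\partial\hat U]$ is finite. Then
\begin{equation}\label{nl}
|N(U)-N(\hat U)|_2\le C\Lambda[\partial\delta],\qquad
|(N(U)-N(\hat U),\delta)|\le C\Lambda\|\delta\|\,[\delta].
\end{equation}
\end{lemma}

\begin{proof}
On almost every column, $\sup_\xi(|U|+|W|)\le C\col{\partial U}$. The map $N$ is a
sum of linear and quadratic terms with bounded coefficients. Each quadratic term
is a product of $W$ or a component of $U$ with a component of $\partial U$, or a
vertical integral of such a product. Hence, almost everywhere on $S^2$,
\[
\col{N(U)-N(\hat U)}\le
C\big(1+\col{\partial U}+\col{\partial\hat U}\big)\col{\partial\delta}.
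\]
Both claims follow from H\"older's inequality on $S^2$.
\end{proof}

The last lemma is the key to the paper. Let $d_*$ and $d^*$ be the smallest and
the largest of the six numbers $\mu_i,\nu_i$. Put $K=3d^*/d_*$ and
\[
F(U)=\frac14\Big(|U|^4+K\sum_i|u_i|^4\Big).
\]
The gradient $F'(U)$ has the components $F_i'(U)=(|U|^2+K|u_i|^2)u_i$.

\begin{lemma}\label{key}
If $U\in H^2(\Omega)$, then $F'(U)\in H^1(\Omega)$ and
\[
\fa(U,F'(U))\ge d_*\int|U|^2\big(|\nabla U|^2+|U_\xi|^2\big).
\]
\end{lemma}

\begin{proof}
The first claim holds because $H^2\subset L^\infty$. The boundary and zero-order
terms of $\fa(U,F'(U))$ are nonnegative. Let $e$ be a horizontal or vertical unit
vector, and let $d_i=\mu_i$ or $d_i=\nu_i$ accordingly. With
$s_i=u_i\cdot\nabla_eu_i$,
\[
\sum_id_i\nabla_eu_i\cdot\nabla_eF_i'(U)
=\sum_id_i\big(|U|^2+K|u_i|^2\big)|\nabla_eu_i|^2
+2\sum_{i,j}d_is_is_j+2K\sum_id_is_i^2 .
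\]
Since $|\sum_{i,j}d_is_is_j|\le3d^*\sum_is_i^2\le K\sum_id_is_i^2$, the right-hand
side is at least $d_*|U|^2|\nabla_eU|^2$. Sum over an orthonormal frame and
integrate.
\end{proof}

\section{Global existence of strong solutions}

\subsection{Local existence}

\begin{definition}
A \emph{strong solution} of (IBVP) on $[0,\TT]$ is a function
$U\in C([0,\TT];V)\cap L^2(0,\TT;H^2)$ with $U_t\in L^1(0,\TT;L^2)$ and
$U(0)=U_0$ such that, for almost every $t$,
\[
(U_t,\hat U)+\fa(U,\hat U)+(N(U),\hat U)=(Q,\hat U)
\qquad\text{for all }\hat U\in V.
\]
\end{definition}

For such a solution $[\partial U]\in L^4(0,\TT)$ by \eqref{lady}. Since $N(0)=0$,
\eqref{nl} gives $N(U)\in L^2(0,\TT;L^2)$. By Lemma \ref{lin}, the strong
solutions are therefore exactly the solutions of
\begin{equation}\label{abs}
U_t+AU=Q-\Pi N(U),\qquad U(0)=U_0,
\end{equation}
in $L^2(0,\TT;D(A))\cap H^1(0,\TT;H)$. They satisfy \eqref{sys} almost
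everywhere, with
\begin{equation}\label{ps}
(\nabla\Phi_s,0,0)=-(I-\Pi)N(U).
\end{equation}

\begin{proposition}\label{loc}
For each $U_0\in V$ there is a strong solution on some interval $[0,\tau]$,
$\tau>0$.
\end{proposition}

\begin{proof}
Let $\mathcal X$ be the Banach space of those $U\in L^4(0,\tau;V)$ for which
$\|U\|_{\mathcal X}=(\int_0^\tau[\partial U]^4dt)^{1/4}$ is finite. For
$U\in\mathcal X$, let $\Gamma U$ solve the linear problem of Lemma \ref{lin}(ii)
with $g=Q-\Pi N(U)$. By \eqref{ell}--\eqref{lady} and \eqref{nl}, $\Gamma$ maps
$\mathcal X$ into itself and
\[
\|\Gamma U-\Gamma\hat U\|_{\mathcal X}\le
C_0\big(\tau^{1/4}+\|U\|_{\mathcal X}+\|\hat U\|_{\mathcal X}\big)
\|U-\hat U\|_{\mathcal X},
\]
with $C_0$ independent of $\tau$. Put $\eta=1/(6C_0)$. By dominated convergence
we can choose $\tau\le\eta^4$ so small that $\|\Gamma0\|_{\mathcal X}\le\eta/2$.
Then $\Gamma$ is a contraction of the closed ball of radius $\eta$, and its fixed
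point solves \eqref{abs}.
\end{proof}

\subsection{A priori estimates}

\begin{proposition}\label{apr}
There is a nondecreasing function $M$, depending only on the coefficients and on
a bound for $|Q|_2$, such that every strong solution on $[0,\tau]$ with
$\tau\le1$ satisfies
\[
\sup_{[0,\tau]}\|U\|^2+\int_0^\tau|AU|_2^2\,dt\le M(\|U_0\|).
\]
\end{proposition}

The proof fills this subsection. In it, \emph{bounded} means bounded by a
nondecreasing function of $\|U_0\|$ of this kind.

\medskip
\noindent\textbf{The energy.} Testing \eqref{abs} with $U$ and using
$(N(U),U)=0$ gives $\frac d{dt}|U|_2^2+\|U\|^2\le C$. Hence, on any interval of
existence,
\begin{equation}\label{en}
|U(t)|_2^2\le e^{-ct}|U_0|_2^2+C,\qquad
\int_s^t\|U\|^2\,dt'\le|U(s)|_2^2+C(t-s).
\end{equation}

\medskip
\noindent\textbf{The dissipation and the pressure.} Put
\[
m=1+|U|,\qquad E=\int m^2\big(m^2+|\nabla U|^2+|U_\xi|^2\big).
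\]
Since $|\nabla_vU|+|\nabla(\gamma T)|\le Cm|\nabla U|$, we have
\begin{equation}\label{E}
1+\|U\|^2+\|m^2\|_1^2+|G(U)|_2^2\le CE .
\end{equation}
By \eqref{ps}, $-\nabla\Phi_s$ is an orthogonal projection in $L^2(S^2)$ of the
vertical mean of the first component of $N(U)$. Integration by parts gives
$\overline{Wv_\xi}=\overline{v\dv v}$, so this mean has squared norm at most
$CE$. Therefore
\begin{equation}\label{h}
|\nabla\Phi(x,\xi)|\le h(x):=|\nabla\Phi_s|+C\col{m\nabla U},\qquad
\|h\|_{L^2(S^2)}^2\le CE .
\end{equation}

\medskip
\noindent\textbf{$L^4$ estimate of $U$.} Let $X=1+\int F(U)$, which is comparable
to $|m|_4^4$. Since $U\in H^1(0,\tau;L^2)\cap C([0,\tau];L^6)$, mollification in
time shows that $X$ is absolutely continuous with derivative $(U_t,F'(U))$. Test
\eqref{sys} with $F'(U)$. The transport terms vanish by \eqref{tr} with
$\phi=F(U)$. The Coriolis term vanishes because $F_1'(U)$ is parallel to $v$.
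Thus
\[
\frac{dX}{dt}+\fa(U,F'(U))=-\int\nabla\Phi\cdot F_1'(U)+\int\gamma WF_2'(U)+(Q,F'(U)).
\]
By Lemma \ref{key}, $E\le C(\fa(U,F'(U))+\|U\|^2+X)$. Hence
\[
\frac{dX}{dt}+cE\le C(\|U\|^2+X)+C\int\big(hm^3+|W|m^4+|Q|m^3\big).
\]
By \eqref{lady} and \eqref{E}, $[m^2]^2\le CX^{1/2}E^{1/2}$. We integrate first
over columns in the two terms containing $h$ and $W$, and use $H^1\subset L^6$ in
the third:
\begin{align*}
\int hm^3&\le\int_{S^2}h\col{m^2}\col m\le\|h\|_{L^2(S^2)}[m^2][m]
 \le CE^{3/4}X^{1/4}[m],\\
\int|W|m^4&\le C\int_{S^2}\col{\nabla v}\col{m^2}^2\le C\|U\|[m^2]^2
 \le CE^{1/2}X^{1/2}\|U\|,\\
\int|Q|m^3&\le|Q|_2\,|m^2|_6\,|m|_3\le CE^{1/2}X^{1/4}.
\end{align*}
Also $[m]^4\le C(1+|U|_2^2)(1+\|U\|^2)$ by \eqref{lady}. Young's inequality now
gives
\begin{equation}\label{X}
\frac{dX}{dt}+cE\le C(1+|U|_2^2)(1+\|U\|^2)X .
\end{equation}
By \eqref{en} and Gronwall's inequality, $\sup X$ and $\int_0^\tau E\,dt$ are
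bounded.

\medskip
\noindent\textbf{$L^2$ estimate of $U_\xi$.} Let $Y=1+(A_\xi U,U)$. By
\eqref{lady},
\begin{equation}\label{uxi}
[U_\xi]^2\le C\big(Y+Y^{1/2}|\nabla U_\xi|_2\big).
\end{equation}
Test \eqref{abs} with $A_\xi U\in H$ and put
$\phi=\frac12\sum_i\nu_i|\partial_\xi u_i|^2\in W^{1,3/2}(\Omega)$. Using
\eqref{ell}, we get
\[
\frac12\frac{dY}{dt}+c|\nabla U_\xi|_2^2+|A_\xi U|_2^2
\le(Q-G(U),A_\xi U)+\int W\phi_\xi-\nu_2\int\gamma WT_{\xi\xi}.
\]
The first term on the right is at most $|A_\xi U|_2^2+CE$ by \eqref{E}. For the
second, \eqref{tr} gives
\[
\int W\phi_\xi=-\int\nabla_v\phi\le C\int|v||U_\xi||\nabla U_\xi|
\le CE^{1/2}|\nabla U_\xi|_2 .
\]
In the third we integrate by parts in $\xi$. There is no boundary term, because
$W$ vanishes on the boundary. Since $|\gamma|\le Cm$ and
$|\gamma_\xi|\le C(m+|U_\xi|)$,
\begin{align*}
-\int\gamma WT_{\xi\xi}&=\int(\gamma_\xi W-\gamma\dv v)T_\xi\\
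&\le C\int(|W|+|\nabla v|)\,m|U_\xi|+C\int_{S^2}\col{\nabla v}\col{U_\xi}^2
\le CE+CE^{1/2}[U_\xi]^2 .
\end{align*}
With \eqref{uxi}, Young's inequality and $Y\ge1$, $E\ge c$, we obtain
\begin{equation}\label{Y}
\frac{dY}{dt}+c|\nabla U_\xi|_2^2\le CEY .
\end{equation}
So $\sup Y$ and $\int_0^\tau|\nabla U_\xi|_2^2\,dt$ are bounded. By \eqref{uxi},
$\int_0^\tau[U_\xi]^4dt$ is bounded too.

\medskip
\noindent\textbf{$H^1$ estimate of $U$.} Test \eqref{abs} with $AU$. By
\eqref{E}, \eqref{lady} and \eqref{ell},
\begin{align*}
\frac d{dt}\|U\|^2+|AU|_2^2\le|Q-N(U)|_2^2
&\le CE+C\int_{S^2}\col{\nabla v}^2\big(\col{U_\xi}^2+\col m^2\big)\\
&\le CE+C\|U\|\,|AU|_2\big([U_\xi]^2+[m]^2\big).
\end{align*}
Since $[m]^4\le|m|_4^4\le E$, it follows that
\begin{equation}\label{Z}
\frac d{dt}\|U\|^2+\frac12|AU|_2^2\le CE+C\big([U_\xi]^4+E\big)\|U\|^2 .
\end{equation}
The time integrals of $E$ and $[U_\xi]^4$ are bounded, so Gronwall's inequality
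proves Proposition \ref{apr}.\qed

\subsection{Global existence}

\begin{proof}[Proof of Theorem \ref{t1}]
Strong solutions are unique; the proof, in Section 6, does not use the present
theorem. So the solution of Proposition \ref{loc} has a maximal interval of
existence $[0,\tau_*)$. Suppose that $\tau_*<\infty$. Proposition \ref{apr},
applied from the time $\max(0,\tau_*-1)$, shows that
$U\in L^\infty(0,\tau_*;V)\cap L^2(0,\tau_*;D(A))$. Then
$N(U)\in L^2(0,\tau_*;L^2)$ by \eqref{lady} and \eqref{nl}. By Lemma
\ref{lin}(ii), $U$ extends to a strong solution on $[0,\tau_*]$. Proposition
\ref{loc} with the datum $U(\tau_*)$ continues it beyond $\tau_*$, a
contradiction.
\end{proof}

\section{Uniqueness of strong solutions}

\begin{proof}[Proof of Theorem \ref{t2}]
Let $U,\hat U$ be strong solutions on $[0,\TT]$. Put $\delta=U-\hat U$ and
$\Lambda=1+[\partial U]+[\partial\hat U]\in L^4(0,\TT)$. Test the equation
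$\delta_t+A\delta=-\Pi(N(U)-N(\hat U))$ with $\delta$ and with $A\delta$. By
\eqref{nl}, \eqref{lady} and \eqref{ell}, the right-hand sides are at most
$C\Lambda\|\delta\|^{3/2}|\delta|_2^{1/2}$ and
$C\Lambda|A\delta|_2^{3/2}\|\delta\|^{1/2}$ respectively. Young's inequality gives
\[
\frac d{dt}|\delta|_2^2+\|\delta\|^2\le C\Lambda^4|\delta|_2^2,\qquad
\frac d{dt}\|\delta\|^2\le C\Lambda^4\|\delta\|^2 .
\]
Adding $t$ times the second inequality to the first, we find
\[
\frac d{dt}\big(|\delta|_2^2+t\|\delta\|^2\big)
\le C\Lambda^4\big(|\delta|_2^2+t\|\delta\|^2\big).
\]
Thus \eqref{lip} holds with $L=\exp(C\int_0^\TT\Lambda^4dt)$, and uniqueness
follows. By \eqref{lady} and Proposition \ref{apr}, applied on successive unit
intervals, $L$ is bounded in terms of $r$ and $\TT$.
\end{proof}

\section{The universal attractor}

\begin{proof}[Proof of Proposition \ref{p3}]
Let $t\ge1$. By \eqref{en} there is a time $s\in[t-1,t)$ with
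\[
\|U(s)\|^2\le\int_{t-1}^t\|U\|^2\,dt'\le e^{-c(t-1)}|U_0|_2^2+C_1,
\]
where $C_1$ does not depend on $U_0$ or $t$. Proposition \ref{apr}, applied on
$[s,t]$, gives
\[
\|U(t)\|^2\le M\Big(\big(e^{-c(t-1)}|U_0|_2^2+C_1\big)^{1/2}\Big).
\]
For $t\le1$ we have $\|U(t)\|^2\le M(\|U_0\|)$. Both assertions follow, with
$\rho^2=M((1+C_1)^{1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
We use the following standard theorem \cite[Theorem I.1.1]{T}. Suppose that a
semigroup of continuous maps of a Banach space has continuous trajectories and a
bounded absorbing set $B_0$. Suppose also that for every bounded set $B$ the set
$\bigcup_{t\ge s}S(t)B$ is relatively compact for large $s$. Then
$\bigcap_{s\ge0}\overline{\bigcup_{t\ge s}S(t)B_0}$, with closures in norm, is
nonempty, compact, connected and invariant, and it attracts every bounded set.

Only the compactness hypothesis remains to be checked. By Rellich's theorem,
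every sequence in $B_\rho$ has a subsequence that is Cauchy in $L^2$. By the
second inequality in \eqref{lip}, its image under $S(1)$ is Cauchy in $V$. So
$S(1)B_\rho$ is relatively compact in $V$. By Proposition \ref{p3}, this set
contains $\bigcup_{t\ge s}S(t)B$ for large $s$.

The theorem therefore applies with $B_0=B_\rho$. The weak and norm closures of a
relatively compact set coincide, so the two definitions of $\mathcal A$ agree.
Finally, $\mathcal A\subset B_\rho$ is compact, so each of its weak neighborhoods
contains all points within some positive norm distance of $\mathcal A$.
Attraction in norm thus implies attraction in the weak metric.
\end{proof}

\end{document}
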